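\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\OO}{{\mathcal O}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\GL}{GL}

\newtheorem{ther}{Theorem}[section]
\newtheorem{prop}[ther]{Proposition}
\newtheorem{cor}[ther]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[ther]{Definition}
\newtheorem{rmk}[ther]{Remark}
\newtheorem{ex}[ther]{Example}

\title{Vector Bundles on Projective Space have Twisted Sections Vanishing on Linear Subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that if $\E$ is a vector bundle of any rank $r \leq n$ on $\PP^n$,
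then every sufficiently positive twist of $\E$ has a section whose zero set is
a prescribed linear subspace of codimension $r$. The analogous statement holds
for the degeneracy locus of several sections, so all sufficiently positive
degeneracy loci specialize to multiple linear spaces through locally
Cohen-Macaulay schemes. We deduce this from a splitting theorem for vector
bundles on affine space bundles over a smooth quasi-projective base: after a
twist, there is a section whose zero set is a union of fibres.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

Nollet \cite{N} proved that the Hilbert schemes of locally Cohen-Macaulay
curves of degree three in $\PP^3$ are connected, by reducing the problem to
triple lines. He ended by asking whether every curve can be deformed with
constant cohomology to a quasiprimitive multiple line. Multiple lines have
remained the main tool in this subject. They give connectedness in degree four
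\cite{NS}, and Hartshorne, Lella and Schlesinger \cite{HLS} showed that smooth
space curves specialize to extremal curves, which can be taken to be multiple
lines. That specialization remembers only the degree and genus. One would like
to know how much geometry a multiplicity structure on a linear space can retain,
and what happens in higher dimension and codimension.

Here we answer this for the subschemes which come from vector bundles. Let $\E$
be any vector bundle of rank $r \leq n$ on $\PP^n$ and let $\Lambda$ be a linear
subspace of codimension $r$. We show that {\it for all $\nu \gg 0$ there is a
section of $\E(\nu)$ whose zero set is exactly $\Lambda$.} For instance, every
rank $n$ bundle has a twisted section with a single zero. More generally, for
$c \leq \min(r,n)$ there are $r-c+1$ twisted sections which become dependent
exactly along a given linear subspace of codimension $c$ (theorem \ref{linear}).

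Particular bundles have long been constructed from multiple lines, starting with
Ferrand \cite{F}; see also Banica and Forster \cite{BF}. For an arbitrary
bundle, the theorem of Quillen and Suslin \cite{Q,S} gives a twisted section
whose zeros lie in a hyperplane. This triviality off a hyperplane underlies
Mohan Kumar's construction of bundles on $\PP^4$ \cite{MK}. Our theorem improves
codimension one to codimension $r$, which is the most that Krull's principal
ideal theorem allows.

Projection from $\Lambda$ makes $\PP^n - \Lambda$ into an affine space bundle
over $\PP^{r-1}$, and this is all that we use. We prove that {\it if $U$ is an
affine space bundle over a smooth quasi-projective variety $B$, then a twist of
any vector bundle on $U$ has a section whose zero set is a union of fibres, and
is empty if the rank exceeds $\dim B$} (theorem \ref{main}). For affine $B$,
Lindel \cite{Li} proved that vector bundles on $U$ are pulled back from $B$.
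Moreover, a projective module over $A[x_1,\dots,x_m]$ of rank greater than
$\dim A$ has a free summand, for any noetherian ring $A$. This is due to
Plumstead \cite{P} for $m=1$, where it was a conjecture of Eisenbud and Evans,
and to Bhatwadekar and Roy \cite{BR} in general. Over a projective base, bundles
need not be pulled back, and the partitions of unity used in these proofs do not
exist. We replace them with a moving lemma at infinity.

There are four sections. The first collects what we need from the affine
theory. The second contains the moving lemma, and the third the splitting
theorem. In the fourth we turn to projective space and to Nollet's question.
Apart from quasiprimitivity, that question has a positive answer for
sufficiently positive degeneracy loci, while it has a negative answer for a
smooth quintic. We do not decide whether the Hilbert schemes of locally
Cohen-Macaulay space curves are connected.

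The ground field $k$ is algebraically closed, with no restriction on the
characteristic. Varieties are irreducible, and points are closed unless we say
otherwise. The empty set has infinite codimension. A subbundle always has
locally free quotient. If $\F$ is a subbundle of $\E$ and $s$ is a section of a
twist of $\E$, then $s(p) \in \F$ means that the value of $s$ at $p$ lies in the
fibre of the same twist of $\F$.

\section{Preliminaries}

This section recalls three facts about affine space bundles. Through section
three, $B$ is a smooth quasi-projective variety with an ample line bundle
$\OO(1)$, and $\pi:U \ra B$ is an {\it $\A^m$-bundle}. By this we mean that
Zariski locally on $B$, the map $\pi$ is the projection from a product with
$\A^m$. The transition functions need not be linear. We write
$U_W=\pi^{-1}(W)$ for $W \subset B$, and $\E(\nu)=\E \otimes \pi^*\OO(\nu)$ for
a vector bundle $\E$ on $U$.

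\begin{defn}
A {\it chart} is a nonempty affine open set $W=\{\varphi \neq 0\} \subset B$,
where $\varphi \in H^0(B,\OO(\delta))$ for some $\delta>0$, such that $\OO(1)$
is trivial on $W$ and $U_W \cong W \times \A^m$ over $W$.
\end{defn}

We will quote two theorems. Bass, Connell and Wright \cite{BCW} proved that an
$\A^m$-bundle over an affine scheme is isomorphic to the total space of a vector
bundle. Lindel \cite{Li} proved that if $A$ is a regular algebra of finite type
over a field, then every finitely generated projective
$A[x_1,\dots,x_m]$-module is extended from $A$.

\begin{prop}\label{charts}
Let $B^\circ \subset B$ be a nonempty open set and let $\Sigma$ be a finite set
of points of $B^\circ$, not necessarily closed. Given finitely many vector
bundles on $U_{B^\circ}$, there is a chart $W$ with
$\Sigma \subset W \subset B^\circ$ such that all of them are trivial on $U_W$.
\end{prop}

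\begin{proof}
Add the generic point of $B$ to $\Sigma$. Since $\OO(1)$ is ample, every
neighborhood of $\Sigma$ contains an affine neighborhood of the form
$\{\varphi \neq 0\}$. A vector bundle on an affine variety is trivial near any
finite set of points. Hence, by \cite{BCW}, some chart inside $B^\circ$ contains
$\Sigma$. Over this chart the given bundles are pulled back from the base by
\cite{Li}, and they become trivial after shrinking it once more.
\end{proof}

\begin{prop}\label{zero}
Let $\E$ be a vector bundle on $U$, let $W$ be a chart and let
$\sigma \in H^0(U_W,\E)$. For every $\nu \gg 0$ there is a section
$\tilde\sigma \in H^0(U,\E(\nu))$ such that \\
(a) $\tilde\sigma$ vanishes at every point outside $U_W$. \\
(b) On $U_W$, $\tilde\sigma$ is the product of $\sigma$ and a nowhere vanishing
section of $\pi^*\OO(\nu)$.
\end{prop}

\begin{proof}
Let $W=\{\varphi \neq 0\}$ with $\varphi$ of degree $\delta$, and let $\theta$
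generate $\OO(1)$ on $W$. For $0 \leq i < \delta$ and $N \gg 0$, the section
$\varphi^N\theta^i\sigma$ extends to $U$ (\cite{H}, II, lemma 5.14). Multiply the
extension by one more factor of $\varphi$.
\end{proof}

We call $\tilde\sigma$ an {\it extension by zero} of $\sigma$. The third fact is
the device for clearing denominators in the proofs of Serre's conjecture by
Quillen \cite{Q} and Vaserstein (see \cite{La}). Here $\xi$ and $a$ each stand
for $m$ variables.

\begin{prop}\label{transport}
Let $A$ be a domain, let $0 \neq u \in A$, and let $g \in \GL_r(A[1/u][\xi])$.
Then for all $e \gg 0$ we have
$$g(\xi)\,g(\xi+u^ea)^{-1} \in \GL_r(A[\xi,a]).$$
\end{prop}

\begin{proof}
The matrix $g(\xi)g(\xi+a)^{-1}$ and its inverse reduce to the identity when
$a=0$. Thus every term which has a denominator has positive degree in $a$, and
substituting $u^ea$ for $a$ clears all denominators when $e$ is large.
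\end{proof}

\section{A Moving Lemma}

Fix a chart $V=\{t \neq 0\}$ and put $H=B-V$. We identify $U_V$ with
$V \times \A^m$ and write its points as $(b,\xi)$. If $D \subset U_V$ is closed
of codimension $i$, its boundary in $U$ has codimension at least $i+1$, but the
boundary may well dominate $H$. In this section we show that after a suitable
translation, the boundary lies over a set of codimension at least $i+1$ in the
base.

\begin{defn}
Let $D \subset U_V$ be closed, with closure $\overline{D}$ in $U$. The
{\it shadow} $\sh(D)$ is the closure of $\pi(\overline{D}) \cap H$ in $B$. For a
morphism $\lambda:V \ra \A^m$ we put
$$D-\lambda=\{(b,\xi) : (b,\xi+\lambda(b)) \in D\}.$$
\end{defn}

\begin{prop}\label{moving}
Let $W_l=\{\varphi_l \neq 0\}$, $1 \leq l \leq q$, be charts with
$\deg \varphi_l=\deg t$, and put $u_l=\varphi_l/t \in \OO(V)$. There is an
integer $e_0$ such that the following holds for all $e \geq e_0$.

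Let $T$ be any variety and let $\D \subset U_V \times T$ be a closed set of
codimension at least $i$, with fibres $\D_\tau \subset U_V$. For
$v=(v_1,\dots,v_q) \in (\A^m)^q$, put $\lambda_v=\sum_l u_l^e v_l$. Then for
$(\tau,v)$ in a dense open subset of $T \times (\A^m)^q$, the set
$$\sh(\D_\tau-\lambda_v) \cap (W_1 \cup \dots \cup W_q)$$
has codimension at least $i+1$ in $B$.
\end{prop}

\begin{proof}
It is enough to bound the part of the shadow in one chart $W=W_l$. The function
$\epsilon=t/\varphi_l$ is regular on $W$, and its zero set is $H \cap W$. The
coordinates $\xi$ are regular on $U_{V \cap W}$, so we may choose $e_0$ such that
the functions $\epsilon^{e_0-1}\xi$ are regular on $U_W$. This choice does not
depend on $T$ or $\D$. For $e \geq e_0$, the functions $\epsilon^e\xi$ are
regular on $U_W$ and vanish over $H$.

The map
$$\iota:U_{V \cap W} \ra W \times \A^m, \qquad (b,\xi) \mapsto (b,\epsilon^e\xi)$$
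is an isomorphism onto the open set $\{\epsilon \neq 0\}$. Apply
$\iota \times 1_T$ to the part of $\D$ over $V \cap W$, and let $\D'$ be the
closure of the image in $W \times \A^m \times T$. Each component of $\D'$ has
codimension at least $i$ and meets $\{\epsilon \neq 0\}$. Hence
$\D^\infty=\D' \cap \{\epsilon=0\}$ has codimension at least $i+1$ in
$W \times \A^m \times T$.

The map
$$\mu_v=\epsilon^e\lambda_v=v_l+\sum_{l' \neq l}(\varphi_{l'}/\varphi_l)^e\,v_{l'}$$
is regular on all of $W$. We therefore have a morphism
$$\rho_v=(\pi,\ \epsilon^e\xi+\mu_v):U_W \ra W \times \A^m.$$
Over $V \cap W$ it is translation by $\lambda_v$ followed by $\iota$. Thus
$(\rho_v(p),\tau) \in \D'$ for all $p \in (\D_\tau-\lambda_v) \cap U_W$, and by
continuity for all $p$ in the closure of this set in $U_W$. If such a point $p$
lies over $b \in H$, then $\rho_v(p)=(b,\mu_v(b))$. It follows that
$\sh(\D_\tau-\lambda_v) \cap W$ is contained in the fibre over $(v,\tau)$ of the
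closed set
$${\mathcal Y}=\{(b,v,\tau) \in W \times (\A^m)^q \times T :
(b,\mu_v(b),\tau) \in \D^\infty\}.$$
If we use $\mu_v(b)$ as a coordinate in place of $v_l$, then ${\mathcal Y}$
becomes $\D^\infty \times (\A^m)^{q-1}$. So ${\mathcal Y}$ has codimension at
least $i+1$, and its fibre over a general point $(v,\tau)$ has codimension at
least $i+1$ in $W$.
\end{proof}

\section{The Splitting Theorem}

We now prove the main theorem. Induction provides a partial flag in $\E$ away
from small subsets of the base. We then take a section without zeros over one
chart and use the moving lemma to put it in good position with respect to the
flag. Finally we correct it along the boundary of the chart by a triangular sum.
Sums of this kind are familiar from work on the number of equations of an
algebraic set, as in \cite{EE}.

\begin{ther}\label{main}
Let $\pi:U \ra B$ be an $\A^m$-bundle over a smooth quasi-projective variety with
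ample line bundle $\OO(1)$. Let $\E$ be a vector bundle of rank $r$ on $U$, and
let $1 \leq c \leq r$. Then there is a closed set $Z \subset B$ of codimension at
least $c$ such that, for every $\nu \gg 0$, some section of $\E(\nu)$ has all of
its zeros in $\pi^{-1}(Z)$.

If $c=r$, the zero set of such a section is the preimage of a closed subset of
$B$ which is empty or of pure codimension $r$. In particular, if $r>\dim B$, then
$\E(\nu)$ has a nowhere vanishing section for every $\nu \gg 0$.
\end{ther}

\begin{proof}
The second paragraph follows from the first. Indeed, each component of the zero
set has codimension at most $r$ in $U$. If it lies in $\pi^{-1}(Z)$ with
$\codim Z \geq r$, it must be the preimage of a component of $Z$.

We prove the first paragraph by induction on $c$, for all $B$, $U$ and $\E$ at
once. For $c=1$, choose a chart over which $\E$ is trivial and extend a basis
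element by zero. Now let $c=d+1$ with $d \geq 1$.

\medskip
\noindent {\it Step 1: a partial flag.} We construct closed sets
$$\emptyset=Z_{d+1} \subset Z_d \subset \dots \subset Z_1 \subset B,
\qquad \codim Z_j \geq j,$$
and subbundles $\F_j \subset \E$ of rank $d+1-j$, defined over $B-Z_j$, such that
$\F_{j+1} \subset \F_j$ over $B-Z_j$.

Start with $\F_{d+1}=0$. Suppose that $\F_{j+1}$ is given, where
$1 \leq j \leq d$. The bundle $\E/\F_{j+1}$ over $B-Z_{j+1}$ has rank
$r-d+j>j$. By induction, it has a line subbundle over the complement of a closed
subset of $B-Z_{j+1}$ of codimension at least $j$. Let $Z_j$ be the union of this
subset with $Z_{j+1}$, and let $\F_j$ be the preimage of the line subbundle.
Note that $\E/\F_j$ has rank at least $j$.

\medskip
\noindent {\it Step 2: translations which respect the flag.} By proposition
\ref{charts}, there is a chart $V=\{t \neq 0\}$ which contains the generic point
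of every component of every $Z_j$, and over which $\E$ is trivial. Put $H=B-V$.
Then
\begin{equation}\label{proper}
\codim (H \cap Z_j) \geq j+1 \qquad (1 \leq j \leq d).
\end{equation}
Put $A=\OO(V)$, and identify sections of $\E$ on $U_V$ with column vectors in
$A[\xi]^r$.

For each $1 \leq j \leq d$, use proposition \ref{charts} to write $B-Z_j$ as a
finite union of charts over which $\E/\F_j$ and the bundles $\F_i/\F_{i+1}$,
$j \leq i \leq d$, are trivial. We say that these charts have {\it level} $j$.
Over such a chart $\E$ has a basis whose first $d+1-i$ elements span $\F_i$ for
each $i \geq j$, because the preimage of the chart is affine.

List all these charts as $W_1,\dots,W_q$ in order of nondecreasing level, and let
$q_j$ be the number of charts of level at most $j$. Then
\begin{equation}\label{cover}
W_1 \cup \dots \cup W_{q_j}=B-Z_j.
\end{equation}
Write $W_l=\{\varphi_l \neq 0\}$. After taking powers, we may assume that $t$ and
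all the $\varphi_l$ have the same degree. Put $u_l=\varphi_l/t \in A$. The basis
chosen over $W_l$ forms the columns of a matrix $g_l \in \GL_r(A[1/u_l][\xi])$.

Fix $e$ so large that proposition \ref{transport} applies to every $g_l$, and
proposition \ref{moving} applies to each list $W_1,\dots,W_{q_j}$. For
$a \in \A^m$, define an operator on sections $\ell$ of $\E$ on $U_V$ by
$$(R_{l,a}\ell)(\xi)=g_l(\xi)\,g_l(\xi+u_l^ea)^{-1}\,\ell(\xi+u_l^ea).$$
The matrix $g_l(\xi)g_l(\xi+u_l^ea)^{-1}$ is regular and invertible on all of
$U_V$. Hence $R_{l,a}$ takes nowhere vanishing sections to nowhere vanishing
sections.

For a section $\ell$ on $U_V$ and $1 \leq j \leq d$, consider the closed set
$$D_j(\ell)=\{p \in U_V : \pi(p) \in Z_j \ \mbox{ or } \ \ell(p) \in \F_j\}.$$
Suppose that $l \leq q_j$. For $b \in V \cap W_l$, our choice of basis shows that
the matrix above carries the fibre of $\F_j$ at $(b,\xi+u_l^ea)$ onto its fibre
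at $(b,\xi)$. Two subbundles which agree on a dense open set are equal, so the
same holds for all $b \in V-Z_j$. Therefore
\begin{equation}\label{shift}
D_j(R_{l,a}\ell)=D_j(\ell)-u_l^ea \qquad (l \leq q_j).
\end{equation}

\medskip
\noindent {\it Step 3: a section in good position.} Regard $w \in k^r-\{0\}$ as a
constant section on $U_V$. For $v_1,\dots,v_q \in \A^m$, the section
$$\ell=R_{1,v_1}R_{2,v_2}\cdots R_{q,v_q}w$$
has no zeros on $U_V$. We claim that for general $(w,v_1,\dots,v_q)$,
\begin{equation}\label{good}
\codim \sh(D_j(\ell)) \geq j+1 \qquad (1 \leq j \leq d).
\end{equation}
It is enough to find a dense open set of parameters for each $j$ separately. Fix
$j$, let $T$ be the variety of parameters $\tau=(w,v_{q_j+1},\dots,v_q)$, and put
$$\ell_\tau=R_{q_j+1,v_{q_j+1}}\cdots R_{q,v_q}w.$$
Then $\ell_\tau(p)=M(p,v_{q_j+1},\dots,v_q)\,w$, where $M$ is an invertible matrix
of regular functions which does not involve $w$. The closed set
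$$\D=\{(p,\tau) \in U_V \times T : p \in D_j(\ell_\tau)\}$$
has codimension at least $j$. For the part over $Z_j$, this holds because
$\codim Z_j \geq j$. For the rest, it holds because $\ell_\tau(p) \in \F_j$ imposes
at least $j$ independent linear conditions on $w$. By (\ref{shift}) we have
$$D_j(\ell)=\D_\tau-\sum_{l \leq q_j}u_l^ev_l.$$
Proposition \ref{moving} and (\ref{cover}) now show that for general parameters,
the part of $\sh(D_j(\ell))$ outside $Z_j$ has codimension at least $j+1$. The
remaining part lies in $H \cap Z_j$, so (\ref{proper}) completes the proof of
(\ref{good}).

Fix such an $\ell$. Write $D_j=D_j(\ell)$ and $Y_j=\sh(D_j) \cup (H \cap Z_j)$, so
that $\codim Y_j \geq j+1$.

\medskip
\noindent {\it Step 4: correction along the boundary.} We choose charts
$X_1,\dots,X_d$ such that $X_j$ is disjoint from $Y_j \cup Z_j$, the bundle
$\F_j/\F_{j+1}$ is trivial over $X_j$, and the closed set
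$$H_j=H-(X_1 \cup \dots \cup X_j)$$
has codimension at least $j+1$ in $B$. We start from $H_0=H$, which has
codimension at least one. Given $H_{j-1}$, consider the generic points of its
components of codimension $j$. They lie in $H$ and outside $Y_j$, hence also
outside $Z_j$. Proposition \ref{charts} gives a suitable $X_j$ containing them.

Since $X_j$ misses $\sh(D_j)$, the closed sets $\overline{D_j}$ and $\pi^{-1}(H)$
do not meet in the affine variety $U_{X_j}$. Choose a regular function on
$U_{X_j}$ which is $0$ on the first and $1$ on the second. Multiply it by a
section of $\F_j$ which generates $\F_j/\F_{j+1}$ on $U_{X_j}$, and call the
product $\sigma_j$.

For $\nu \gg 0$, let $\tilde\ell$ and $\tilde\sigma_j$ be extensions by zero in
$H^0(U,\E(\nu))$. They have the following properties.
\begin{itemize}
\item[(a)] $\tilde\ell$ vanishes over $H$, while $\tilde\sigma_j$ vanishes on
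$D_j$ and outside $U_{X_j}$.
\item[(b)] If $\pi(p) \notin Z_j$, then $\tilde\sigma_i(p) \in \F_j$ for all
$i \geq j$.
\item[(c)] If $\pi(p) \in H \cap X_j$, then $\tilde\sigma_j(p) \notin \F_{j+1}$.
\end{itemize}
We show that
$$s=\tilde\ell+\tilde\sigma_1+\dots+\tilde\sigma_d$$
does not vanish at any point $p$ with $\pi(p) \notin H_d$.

Suppose first that $\pi(p) \in V$. If $p$ lies in every $D_j$, then
$s(p)=\tilde\ell(p) \neq 0$ by (a). Otherwise let $j$ be the least index with
$p \notin D_j$. Then $\pi(p) \notin Z_j$ and $\tilde\ell(p) \notin \F_j$. The terms
$\tilde\sigma_i(p)$ vanish for $i<j$ by (a), and lie in $\F_j$ for $i \geq j$ by
(b). Hence $s(p) \notin \F_j$.

Suppose next that $\pi(p) \in H-H_d$, and let $j$ be the least index with
$\pi(p) \in X_j$. By (a), $\tilde\ell(p)=0$ and $\tilde\sigma_i(p)=0$ for $i<j$. By
(b), $\tilde\sigma_i(p) \in \F_{j+1}$ for $i>j$. Hence $s(p) \notin \F_{j+1}$ by
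(c).

Since $\codim H_d \geq d+1=c$, we may take $Z=H_d$.
\end{proof}

\begin{cor}\label{filtration}
Every vector bundle $\E$ on $U$ has a subbundle $\F$ which is an iterated
extension of line bundles $\pi^*\OO(-\nu_i)$, such that $\E/\F$ has rank at most
$\dim B$.
\end{cor}

\begin{proof}
Apply theorem \ref{main} to successive quotients for as long as their rank
exceeds $\dim B$.
\end{proof}

\begin{ex}
Take $U=B \times \A^m$, with $B$ smooth and projective. A bundle on $U$ is a
family $\{\E_x\}$ of bundles on $B$, whose isomorphism class may vary with
$x \in \A^m$. After a twist, theorem \ref{main} gives an algebraic family of
sections $s_x$ which all have the same zero set, either empty or of the expected
codimension.
\end{ex}

\section{Multiple Linear Spaces}

In this last section we apply the splitting theorem to projections of $\PP^n$
and draw conclusions for Hilbert schemes. Let $\E$ be a bundle of rank $r$ on
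$\PP^n$, and let $q \leq r$. The {\it degeneracy locus} of a map
$\phi:\bigoplus_{i=1}^q \OO(-\nu_i) \ra \E$ is the subscheme $Y_\phi$ defined by
its maximal minors. By Eagon and Northcott \cite{EN}, each component of $Y_\phi$
has codimension at most $r-q+1$, and $Y_\phi$ is locally Cohen-Macaulay if it has
exactly this codimension.

\begin{ther}\label{linear}
Let $\E$ be a vector bundle of rank $r$ on $\PP^n$. Let $\Lambda$ be a linear
subspace of codimension $c$, where $1 \leq c \leq \min(r,n)$, and put $q=r-c+1$.
There is an integer $\nu_0$ such that for all $\nu_1,\dots,\nu_q \geq \nu_0$,
some map
$$\phi:\bigoplus_{i=1}^q \OO(-\nu_i) \ra \E$$
has as its degeneracy locus a locally Cohen-Macaulay multiplicity structure on
$\Lambda$.

In particular, if $c=r$, then for every $\nu \geq \nu_0$ there is a section of
$\E(\nu)$ whose zero scheme is a local complete intersection with support
$\Lambda$.
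\end{ther}

\begin{proof}
Let $\Lambda=\{t_1=\dots=t_c=0\}$. For $1 \leq a \leq c$, let $U_a$ be the
complement of $\{t_1=\dots=t_a=0\}$. The projection $U_a \ra \PP^{a-1}$ is an
$\A^{n+1-a}$-bundle. By theorem \ref{main}, every bundle of rank at least $a$ on
$U_a$ has a line subbundle. Applying this to successive quotients of $\E$, we
obtain subbundles
$$0=\G_0 \subset \G_1 \subset \dots \subset \G_r=\E,$$
where $\G_i$ has rank $i$ and is defined on $U_{\min(c,\,r-i+1)}$.

The bundles $\G_1,\dots,\G_{r-a+1}$ are all defined on the affine space
$\{t_a \neq 0\} \subset U_a$. On this affine space, choose for each
$i \leq r-a+1$ a section $e_{a,i}$ of $\G_i$ which generates $\G_i/\G_{i-1}$. Let
$\tilde e_{a,i}$ denote an extension by zero to $\PP^n$ (proposition \ref{zero}
with $U=B=\PP^n$). For $1 \leq i \leq q$ and $\nu_i \gg 0$, put
$$\phi_i=\sum_{a=1}^c \tilde e_{a,\,i+c-a} \in H^0(\PP^n,\E(\nu_i)).$$
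This makes sense because $i+c-a \leq r-a+1$.

Let $p \notin \Lambda$, and let $a$ be the least index with $t_a(p) \neq 0$. In
the sum for $\phi_i(p)$, the earlier terms vanish and the later terms lie in
$\G_{i+c-a-1}$. Thus $\phi_i(p)$ lies in $\G_{i+c-a}$ but not in $\G_{i+c-a-1}$.
It follows that $\phi_1(p),\dots,\phi_q(p)$ are independent. So the support of
$Y_\phi$ lies in $\Lambda$. Since its components have codimension at most $c$,
the support is either $\Lambda$ or empty.

If $Y_\phi$ were empty, the cokernel of $\phi$ would be a bundle of rank $c-1$.
Its $c$-th Chern class would be the integer
$$\sum_{j=0}^c c_j(\E)\,h_{c-j}(\nu_1,\dots,\nu_q),$$
where $h_i$ is the complete symmetric function of degree $i$. Since
$h_c \geq \nu_1^j h_{c-j}$, this integer is positive once all the $\nu_i$ are
large. This is a contradiction, so $Y_\phi$ has support $\Lambda$.
\end{proof}

\begin{ex}
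Every rank $n$ bundle on $\PP^n$ has a twisted section vanishing at just one
point, which may be chosen in advance. Every rank $n-1$ bundle, such as Tango's
\cite{T}, has a twisted section whose zero scheme is a multiple line. Horrocks'
rank three bundle on $\PP^5$ \cite{Ho} has one whose zero scheme is a multiple
plane.
\end{ex}

\begin{rmk}
For $2 \leq c \leq n$, a nonsplit bundle $\E$ on $\PP^n$ never restricts to the
pullback of a bundle $\E_0$ under $\PP^n-\Lambda \ra \PP^{c-1}$. Otherwise
$H^0_*(\E)$ would be extended from the graded $k[t_1,\dots,t_c]$-module
$H^0_*(\E_0)$, and local freeness along $\Lambda$ would force this module to be
free. Thus theorem \ref{linear} cannot be obtained by descending $\E$ to the
base.
\end{rmk}

\begin{cor}\label{special}
Keep the notation of theorem \ref{linear}, and let
$\nu_1,\dots,\nu_q \geq \nu_0$. Let $Y$ be the degeneracy locus of any map
$\bigoplus \OO(-\nu_i) \ra \E$, and assume that $Y$ has codimension $c$. Then \\
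(a) $Y$ lies in an irreducible flat family of locally Cohen-Macaulay subschemes
of $\PP^n$ which contains a multiplicity structure on $\Lambda$. If $c=r$, all
members are local complete intersections. \\
(b) If $n=3$ and $c=2$, the family has constant cohomology and constant Rao
module.
\end{cor}

\begin{proof}
The maps $\phi$ for which $Y_\phi$ has codimension at least $c$ form an open
subset $\Omega$ of a vector space. The Chern class computation above shows that
none of these loci is empty. The universal degeneracy locus in
$\PP^n \times \Omega$ is Cohen-Macaulay of codimension $c$ by \cite{EN}, and its
fibres have pure dimension $n-c$. It is therefore flat over the smooth variety
$\Omega$. Now (a) follows from theorem \ref{linear}.

In the situation of (b), each $\phi \in \Omega$ gives an exact sequence
$$0 \ra \bigoplus \OO(-\nu_i) \ra \E \ra \I_{Y_\phi}(h) \ra 0,
\qquad h=c_1(\E)+\sum \nu_i.$$
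Hence $H^1_*(\I_{Y_\phi}) \cong H^1_*(\E)(-h)$, and the numbers
$h^0(\I_{Y_\phi}(l))$ do not depend on $\phi$. The numbers
$h^3(\I_{Y_\phi}(l))=h^3(\OO(l))$ and the Euler characteristics are also constant,
so the same is true of $h^2(\I_{Y_\phi}(l))$.
\end{proof}

Rao \cite{R} used degeneracy loci to realize every graded module of finite
length, up to shift, as the Rao module of a smooth space curve. The same modules
occur on a single line.

\begin{cor}
Let $L \subset \PP^3$ be a line. Every graded module $M$ of finite length over
$k[x,y,z,w]$ is, up to shift, the Rao module of a multiplicity structure on $L$.
\end{cor}

\begin{proof}
Sheafify a graded free presentation of $M$. The resulting map is surjective, and
its kernel ${\mathcal N}$ is a vector bundle with $H^1_*({\mathcal N}) \cong M$.
Apply theorem \ref{linear} and the exact sequence above to
$\E={\mathcal N} \oplus \OO^2$.
\end{proof}

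The next example shows that corollary \ref{special}(b) does not extend to all
curves, even smooth ones.

\begin{ex}
Let $C$ be a smooth rational quintic of type $(1,4)$ on a smooth quadric. Then
$h^0(\I_C(2))=1$, $h^1(\I_C(1))=2$ and $h^1(\OO_C)=0$. We claim that no multiple
line has the cohomology of $C$.

Let $Y$ be a locally Cohen-Macaulay curve with this cohomology, and let $Q$ be the
quadric containing it. Suppose that $Q$ is a sum of two planes, possibly equal.
The intersection of $Y$ with one plane and the residual scheme in the other have
degrees adding up to five. So $Y$ contains a plane curve of degree at least
three, which contradicts $h^1(\OO_Y)=0$. If $Q$ is a cone, then $Y$ is a complete
intersection or is linked to a line, which contradicts $h^1(\I_Y(1)) \neq 0$.
Thus $Q$ is smooth, and the degree and genus force $Y$ to have type $(1,4)$ or
$(4,1)$. Such a divisor is not supported on a line.
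\end{ex}

\begin{rmk}
We close with three problems which our method leaves open. \\
(1) The construction gives no control over the scheme structure along $\Lambda$.
For which bundles can it be chosen quasiprimitive, that is, of generic embedding
dimension at most $\dim \Lambda+1$? \\
(2) How does the least possible $\nu_0$ depend on the regularity of $\E$? \\
(3) Does theorem \ref{main} hold over a singular base $B$ when $r>\dim B$? For
affine $B$ and $U=B \times \A^m$, this is the theorem of Bhatwadekar and Roy.
\end{rmk}

\end{document}
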